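# Short pulse solutions of 2D semilinear wave equations from a single hyperboloidal foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Dong and Xu proved that semilinear wave systems with the null condition in two space dimensions have global smooth solutions for large short pulse data. We give a short, self-contained proof of their theorem, with the same range of amplitudes and the same decay rate. We use one family of hyperboloids, centred at a distance from the vertex of the light cone equal to the width of the pulse. The data are then small up to one Lorentz boost, and the large second boost enters only through a logarithm. The solution is obtained by Picard iteration from one linear estimate and one product estimate.

**Keywords:** two-dimensional wave systems, null forms, short pulse, hyperboloids

**Mathematics Subject Classification:** 35L05, 35L71

## 1. Introduction

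### 1.1. Model problem and main result

On $[1,\infty)\times\mathbb R^2$ we study the system

$$\Box\phi^I=Q^I(\partial\phi,\partial\phi):=\sum_{A,B=1}^N\sum_{\alpha,\beta=0}^2 g^{\alpha\beta,I}_{AB}\,\partial_\alpha\phi^A\partial_\beta\phi^B,\qquad 1\le I\le N, \tag{1.1}$$

where $\Box=-\partial_t^2+\Delta$ and $\partial_0=\partial_t$. The coefficients are constants, and for all $I,A,B$ they obey the null condition

$$\sum_{\alpha,\beta}g^{\alpha\beta,I}_{AB}\xi_\alpha\xi_\beta=0\quad\text{whenever }\ \xi_0^2=\xi_1^2+\xi_2^2. \tag{1.2}$$

Write $r=|x|$, $\omega=x/r$, $L=\partial_t+\partial_r$ and $\Omega=x^1\partial_2-x^2\partial_1$. The data are a pulse of width $\delta$:

$$\phi(1,x)=\delta^{1-\kappa}\phi_0^\delta\Big(\frac{r-1}\delta,\omega\Big),\qquad \partial_t\phi(1,x)=\delta^{-\kappa}\phi_1^\delta\Big(\frac{r-1}\delta,\omega\Big), \tag{1.3}$$

with profiles $\phi_0^\delta,\phi_1^\delta\in C_c^\infty((-1,0)\times\mathbb S^1)$. We assume that, for some constant $M$,

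$$\|\phi_0^\delta\|_{C^3}+\|\phi_1^\delta\|_{C^2}\le M, \tag{1.4}$$

and that the pulse is outgoing:

$$|L\partial_x^q\phi(1,x)|\le M\delta^{1-\kappa-|q|},\qquad |q|\le1. \tag{1.5}$$

**Remark 1.1.** These assumptions follow from those of Ding, Dong and Xu [6]. They impose the bound (1.5) on $L\Omega^j\partial^q\phi$ for all $j$ and $q$. They also take the derivatives of the profiles to be bounded uniformly in $\delta$; see Remark 1.1 and the proof of Lemma 3.1 in [6].

**Theorem 1.1.** *Assume (1.2). There are constants $c,C>0$, depending only on $M$ and on the system (1.1), with the following property. Let $0<\kappa<\frac12$ and $0<\delta\le\frac14$ satisfy*

$$\delta^{\frac12-\kappa}|\log\delta|^4\le c. \tag{1.6}$$

*Then, for all data (1.3)–(1.5), the system (1.1) has a solution $\phi\in C^\infty([1,\infty)\times\mathbb R^2)$, and*

$$|\partial\phi(t,x)|\le C\delta^{-\kappa}t^{-1/2}\qquad\text{for all }t\ge1,\ x\in\mathbb R^2. \tag{1.7}$$

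**Remark 1.2.** For fixed $\kappa\in(0,\frac12)$, condition (1.6) holds for all $\delta$ below some $\delta_0>0$. Hence Theorem 1.1 contains [6, Theorem 1.1], including the independence of $C$ from $\delta$ and $\kappa$.

### 1.2. Brief history and relevant results

For small data in three dimensions, global existence under the null condition is due to Klainerman [13] and Christodoulou [4]. In two dimensions, Alinhac [2] treated quasilinear equations. For the semilinear case see Katayama [11], and for wave maps see Wong [18].

Short pulse data come from Christodoulou's work on black hole formation [5]. Miao, Pei and Yu [17] constructed global solutions of (1.1) with such data in three dimensions. The two-dimensional theorem is that of [6], and we know of no other proof of it. Related results include [7] for quasilinear equations and [9] for a supercritical power nonlinearity. Zhang and Zhou [19] recently obtained short pulse solutions of 3D quasilinear equations from an almost scale-invariant smallness condition. We share their view of the pulse as small data in a suitable norm, although the methods differ.

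Our tools are known. The hyperboloidal method goes back to Klainerman [12]; see also [10, 14]. The conformal energy on hyperboloids is due to Ma and Huang [16] and Wong [18], and the accompanying $L^2$ estimate is due to Ma [15]. Dong, LeFloch and Lei [8] combined these estimates for null forms in two dimensions, and [6, Section 5] uses the same combination in an interior region. As in [18], we commute with boosts only. Lemma 3.1 adapts the inequalities of Ladyzhenskaya and of Brezis and Gallouët [3]; see [1] for Gagliardo–Nirenberg inequalities on hyperboloids. We prove all of these estimates in the form we need.

### 1.3. Major challenges

There are two difficulties. First, the data are large: $\partial\phi$ has size $\delta^{-\kappa}$. The energy norm has the small size $\delta^{1/2-\kappa}$, and (1.5) preserves this size under one boost. A second boost may cost a negative power of $\delta$, yet the usual Sobolev inequality in two dimensions requires two.

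Second, free waves decay only like $t^{-1/2}$, so the standard energy estimate alone does not close.

The proof in [6] divides spacetime into three regions. It first obtains refined estimates on a time interval of length $2\delta$. It then treats a thin layer along the light cone with two rounds of weighted energy estimates. Finally it solves a boundary value problem in the interior, on the hyperboloids $(t+1)^2-r^2=\mathrm{const}$.

### 1.4. Novel ideas and outline of the proof

**An example.** Let $h=\delta^{1-\kappa}\psi((r-t)/\delta)$ be an outgoing pulse, and apply the radial boost centred at time $-a$:

$$\big((t+a)\partial_r+r\partial_t\big)h=(t-r+a)\,\delta^{-\kappa}\psi'.$$

For $a=1$ this is larger than $h$ by a factor $\delta^{-1}$. For $a=\delta$ it has the same size as $h$.

**Outline of the proof.** Three observations replace the decomposition into regions.

**Part I: The foliation.** We use $\tau=\sqrt{(t+\delta)^2-r^2}$ everywhere, starting directly from $t=1$. On the support of the solution we have $\tau\ge\sqrt{\delta t}$. Thus the small data decay rate $\delta^{1/2-\kappa}\tau^{-1}$ is already the rate (1.7). Starting at $\tau=\sqrt\delta$ costs only $\int_{\sqrt\delta}^1d\tau/\tau=\frac12|\log\delta|$.

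**Part II: The norm.** We give the second boost the weight $\delta^2$, so that crude bounds on the data suffice at that order. The resulting norm still controls $L^\infty$ and products, with a loss of $|\log\delta|^{1/2}$.

**Part III: The decay rate.** We subtract the free wave, for which (1.7) is elementary. The remainder is quadratic in $\delta^{1/2-\kappa}$, and this absorbs all the logarithms.

### 1.5. Organisation of the paper

Section 2 fixes the notation and records the null structure. Section 3 contains the product estimate, and Section 4 the linear estimate. Theorem 1.1 is proved in Section 5.

## 2. Preliminaries

Throughout, $0<\delta\le\frac14$, $0<\kappa<\frac12$, and

$$\varepsilon=\delta^{1/2-\kappa},\qquad \ell=|\log\delta|\ge1,\qquad T=t+\delta,\qquad \tau=\sqrt{T^2-r^2}.$$

The constants implicit in $\lesssim$ depend only on $M$ and on the system.

Call a function *admissible* if it is smooth on $[1,\infty)\times\mathbb R^2$ and vanishes outside $\mathcal K=\{t\ge1,\ r\le t\}$. On $\mathcal K$,

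$$\delta t\le\tau^2\le T^2,\qquad r\le T. \tag{2.1}$$

We use the vector fields

$$H_i=T\partial_i+x^i\partial_t\quad(i=1,2),\qquad S=T\partial_t+r\partial_r,\qquad\Omega.$$

The letter $Z$ stands for any of these four, and $H^J$ is a product of $|J|$ boosts $H_i$. Norms of $\partial f$, $Hf$ and $Zf$ are summed over the fields and over the components of $f$. The boosts commute with $\Box$, and

$$[H_i,\partial_\alpha]\in\operatorname{span}_{\mathbb R}\{\partial_t,\partial_1,\partial_2\},\qquad [H_i,Z]\in\operatorname{span}_{\mathbb R}\{H_1,H_2,\Omega\}. \tag{2.2}$$

The truncated hyperboloid $\mathcal H_\tau=\{t\ge1,\ T^2-r^2=\tau^2\}$ is a graph over

$$E_\tau=\{x:\ |x|^2\ge(1+\delta)^2-\tau^2\},$$

which is either the whole plane or the exterior of a disc. We regard functions on $\mathcal H_\tau$ as functions on $E_\tau$. By (2.1), an admissible function has bounded support on each $\mathcal H_\tau$, and it vanishes there if $\tau<\sqrt\delta$.

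Let $\partial_\tau$ and $D=(D_1,D_2)$ be the partial derivatives in the coordinates $(\tau,x)$. Then

$$\partial_t=\frac T\tau\partial_\tau,\quad \partial_i=D_i-\frac{x^i}\tau\partial_\tau,\quad H_i=TD_i,\quad S=\tau\partial_\tau+x\cdot D,\quad \Omega=x^1D_2-x^2D_1. \tag{2.3}$$

Set $\mu_J=1$ for $|J|\le1$ and $\mu_J=\delta^2$ for $|J|=2$. On $\mathcal H_\tau$ define

$$\|f\|_{p,\tau}=\Big(\int_{E_\tau}|f|^p\frac{dx}{T^2}\Big)^{1/p},\qquad \|f\|_\tau=\|f\|_{2,\tau},\qquad \|f\|_{X_\tau}=\sum_{|J|\le2}\mu_J\|H^Jf\|_\tau.$$

Solutions, source terms and initial data will be measured, respectively, by

$$\begin{aligned}
\mathcal E(w)&=\sup_{\tau>0}\Big(\tau\|\partial w\|_{X_\tau}+(1+\tau)^{1/2}\|Zw\|_{X_\tau}\Big),\\
\mathcal N(F)&=\sup_{\tau>0}\ \tau(1+\tau)^{1/2}\|TF\|_{X_\tau},\\
\mathcal I(w)&=\sum_{|J|\le2}\mu_J\,d(H^Jw),\qquad d(w):=\|w(1,\cdot)\|_{L^2(\mathbb R^2)}+\|\partial w(1,\cdot)\|_{L^2(\mathbb R^2)}.
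\end{aligned}$$

We quote two textbook facts, for which see [10, Chapter 6]. First, if $F$ is admissible and the data at $t=1$ are smooth and supported in $\{r\le1\}$, then $\Box w=F$ has a unique admissible solution, and

$$\|\partial w(t)\|_{W^{k,2}}\le\|\partial w(1)\|_{W^{k,2}}+\int_1^t\|F(s)\|_{W^{k,2}}\,ds,\qquad k\ge0. \tag{2.4}$$

Second, for $f,h\in C_c^\infty(\mathbb R^2)$,

$$\|fh\|_{W^{k,2}}\le C_k\big(\|f\|_{L^\infty}\|h\|_{W^{k,2}}+\|f\|_{W^{k,2}}\|h\|_{L^\infty}\big). \tag{2.5}$$

The null condition is used only through the following classical identities.

**Lemma 2.1.** *Each $TQ^I(\partial u,\partial u)$ is a linear combination, with constant coefficients, of products $\partial_\alpha u^A\,Zu^B$.*

*Proof.* Fix $I,A,B$. By (1.2), the symmetric part of the matrix $(g^{\alpha\beta,I}_{AB})$ is a multiple of the Minkowski metric. It therefore suffices to treat that metric and the antisymmetric forms, for which

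$$\begin{aligned}
T(\partial_tf\,\partial_th-\nabla f\cdot\nabla h)&=\partial_tf\,Sh-H_1f\,\partial_1h-H_2f\,\partial_2h,\\
T(\partial_tf\,\partial_ih-\partial_if\,\partial_th)&=\partial_tf\,H_ih-H_if\,\partial_th,\\
T(\partial_1f\,\partial_2h-\partial_2f\,\partial_1h)&=H_1f\,\partial_2h-H_2f\,\partial_1h-\partial_tf\,\Omega h.
\end{aligned}$$

$\square$

## 3. Product estimates on the hyperboloids

In this section we show that $X_\tau$ is an algebra up to a logarithm, uniformly in $\tau$.

**Lemma 3.1.** *For admissible $f,h$ and all $\tau>0$,*

$$\|f\|_{4,\tau}+\|Hf\|_{4,\tau}\lesssim\delta^{-1}\|f\|_{X_\tau}, \tag{3.1}$$

$$\sup_{\mathcal H_\tau}|f|\lesssim\ell^{1/2}\|f\|_{X_\tau}, \tag{3.2}$$

$$\|fh\|_{X_\tau}\lesssim\ell^{1/2}\|f\|_{X_\tau}\|h\|_{X_\tau}. \tag{3.3}$$

*Proof.* **Step 1: Proof of (3.1).** Put $G=f^2/T$. Every point of $E_\tau$ is the endpoint of a horizontal half-line and of a vertical half-line contained in $E_\tau$. Bound $G$ by the integral of $|DG|$ along each of them, multiply the two bounds, and integrate over $E_\tau$. This gives

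$$\|G\|_{L^2(E_\tau)}\le\|DG\|_{L^1(E_\tau)}.$$

Since $|DT|\le1$, we have $|DG|\le(2|f||Hf|+f^2)T^{-2}$. Hence

$$\|f\|_{4,\tau}^2\lesssim\|f\|_\tau\big(\|f\|_\tau+\|Hf\|_\tau\big).$$

Applying this to $f$ and to $H_if$ gives (3.1).

**Step 2: Proof of (3.2).** Fix $x_0\in E_\tau$ and let $T_0=\sqrt{\tau^2+|x_0|^2}$. Let $V$ be a half of the unit disc on which $y\cdot x_0\ge0$. For $y\in V$, the point $x=x_0+T_0y$ satisfies $|x|\ge|x_0|$. It therefore lies in $E_\tau$, and $T_0\le T\le2T_0$ there.

Set $U(y)=f(x_0+T_0y)$ and $W=|U|+|\nabla U|$. Since $|\nabla U|\le|Hf|$ and $dy\le4T^{-2}dx$, we have, using (3.1),

$$\|W\|_{L^2(V)}\lesssim\|f\|_{X_\tau},\qquad \|W\|_{L^4(V)}\lesssim\delta^{-1}\|f\|_{X_\tau}.$$

For each unit vector $e\in V$,

$$|U(0)|=\Big|\int_0^1\partial_s\big((1-s)U(se)\big)\,ds\Big|\le\int_0^1W(se)\,ds.$$

Integrate in $e$, split the resulting integral at $|y|=\delta^2$, and use Hölder's inequality on each part:

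$$|f(x_0)|\lesssim\int_V\frac{W(y)}{|y|}\,dy\lesssim\ell^{1/2}\|W\|_{L^2(V)}+\delta\,\|W\|_{L^4(V)}\lesssim\ell^{1/2}\|f\|_{X_\tau}.$$

**Step 3: Proof of (3.3).** Expand $\mu_JH^J(fh)$ by the Leibniz rule. If a factor is undifferentiated, estimate it by (3.2). The only other terms are $\delta^2H_if\,H_jh$. By (3.1), their norms are at most $\delta^2\|Hf\|_{4,\tau}\|Hh\|_{4,\tau}\lesssim\|f\|_{X_\tau}\|h\|_{X_\tau}$. $\square$

Lemmas 2.1 and 3.1 immediately give the following.

**Corollary 3.2.** *For admissible $u$,*

$$|\partial u|\lesssim\ell^{1/2}\tau^{-1}\mathcal E(u)\quad\text{in }\mathcal K, \tag{3.4}$$

$$\mathcal N\big(Q(\partial u,\partial u)\big)\lesssim\ell^{1/2}\mathcal E(u)^2. \tag{3.5}$$

## 4. Linear estimates

We next combine the standard, conformal and $L^2$ estimates on hyperboloids (compare [8, Lemma 2.1]), starting from the flat slice $t=1$.

**Lemma 4.1.** *Let $w$ be admissible and scalar, and put*

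$$\Lambda=d(w)+\sup_{\tau>0}\tau(1+\tau)^{1/2}\|T\Box w\|_\tau.$$

*Then, for all $\tau>0$,*

$$\tau\|\partial w\|_\tau+(1+\tau)^{1/2}\|Zw\|_\tau\lesssim\ell\Lambda. \tag{4.1}$$

*Proof.* **Step 1: Three identities.** Write $w_\tau=\partial_\tau w$ and $P=\tau w_\tau+2x\cdot Dw+w$. By (2.3),

$$-\Box w=w_{\tau\tau}+\frac2\tau(x\cdot Dw_\tau+w_\tau)-D\cdot Dw=\frac1\tau\partial_\tau P-D\cdot Dw. \tag{4.2}$$

Define

$$\begin{aligned}
Y_1&=(w_\tau,Dw),& j_1&=2\tau^{-1}w_\tau^2\,x-2w_\tau Dw,\\
Y_2&=(P,\tau Dw),& j_2&=2\tau|Dw|^2x-2\tau P\,Dw,\\
Y_3&=\tau w/T,& j_3&=\tau^{-1}Y_3^2\,x.
\end{aligned}$$

Then

$$\begin{aligned}
\partial_\tau|Y_1|^2+D\cdot j_1&=-2w_\tau\Box w,\\
\partial_\tau|Y_2|^2+D\cdot j_2&=-2\tau P\,\Box w,\\
\partial_\tau|Y_3|^2+D\cdot j_3&=2Y_3T^{-1}(P-x\cdot Dw).
\end{aligned} \tag{4.3}$$

The first identity follows by expanding the left side and using the first form of (4.2). The second follows from the second form of (4.2) together with

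$$DP=\tau Dw_\tau+2(x\cdot D)Dw+3Dw.$$

In the third, the left side equals $2\tau^{-1}Y_3(S+1)Y_3$, and we use $S(\tau/T)=0$ and $(S+1)w=P-x\cdot Dw$.

By (2.1), the right side of the $k$-th identity is at most $2|Y_k|h_k$, where

$$h_1=|\Box w|,\qquad h_2=\tau|\Box w|,\qquad h_3=2\tau^{-1}|Y_2|.$$

**Step 2: Integration.** Let $y_k(\tau)=\|Y_k\|_{L^2(E_\tau)}=\|TY_k\|_\tau$, and let $\tau\ge\sqrt\delta$. Integrate (4.3) in the coordinates $(\tau,x)$ over the region between $\{t=1\}$ and $\mathcal H_\tau$. The support of $w$ in this region is compact.

The slice $\{t=1\}$ is the graph of $\gamma(x)=\sqrt{(1+\delta)^2-|x|^2}$, and $\nabla\gamma=-x/\gamma$. Its contribution therefore has density $|Y_k|^2+\tau^{-1}x\cdot j_k$ with respect to $dx$, where $\tau$ is evaluated on the slice. There we have $r,\tau\le T=1+\delta$ and $|\tau^{-1}w_\tau|+|Dw|\lesssim|\partial w|$. So this density is $O(|w|^2+|\partial w|^2)$ for each $k$, and

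$$y_k(\tau)^2\lesssim d(w)^2+\int_{\sqrt\delta}^\tau y_k(\sigma)\,\|h_k\|_{L^2(E_\sigma)}\,d\sigma.$$

Taking the supremum of $y_k$ over $[\sqrt\delta,\tau]$ and absorbing it on the left, we obtain

$$y_k(\tau)\lesssim d(w)+\int_{\sqrt\delta}^\tau\|h_k\|_{L^2(E_\sigma)}\,d\sigma.$$

Now $\|\Box w\|_{L^2(E_\sigma)}=\|T\Box w\|_\sigma\le\Lambda\sigma^{-1}(1+\sigma)^{-1/2}$. Taking $k=1,2,3$ in turn gives

$$y_1\lesssim\ell\Lambda,\qquad y_2\lesssim(1+\tau)^{1/2}\Lambda,\qquad y_3\lesssim\ell(1+\tau)^{1/2}\Lambda. \tag{4.4}$$

**Step 3: Proof of (4.1).** By (2.1), (2.3) and $Sw=P-x\cdot Dw-w$,

$$\tau|\partial w|+|Zw|\lesssim T|Y_1|,\qquad \tau|Zw|\lesssim T(|Y_2|+|Y_3|).$$

Consequently $\tau\|\partial w\|_\tau\lesssim y_1$ and $\|Zw\|_\tau\lesssim\min\{y_1,\ \tau^{-1}(y_2+y_3)\}$. Use the first entry of the minimum for $\tau\le1$ and the second for $\tau\ge1$. Then (4.4) gives (4.1). $\square$

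**Proposition 4.2.** *For admissible $w$,*

$$\mathcal E(w)\lesssim\ell\big(\mathcal I(w)+\mathcal N(\Box w)\big). \tag{4.5}$$

*Proof.* Apply Lemma 4.1 to the components of $\mu_JH^Jw$ for $|J|\le2$, and sum. By (2.2),

$$|H^J\partial w|\lesssim\sum_{|K|\le|J|}|\partial H^Kw|,\qquad |H^JZw|\lesssim\sum_{|K|\le|J|}|ZH^Kw|.$$

Since $|H^KT|\le T$ in $\mathcal K$, the Leibniz rule gives

$$|T\Box H^Jw|=|TH^J\Box w|\lesssim\sum_{|K|\le|J|}|H^K(T\Box w)|.$$

Finally, $\mu_J\le\mu_K$ whenever $|K|\le|J|$. This proves (4.5). $\square$

## 5. Global existence and decay

### 5.1. The free wave

Let $v$ be the solution of $\Box v=0$ with the data (1.3).

**Lemma 5.1.** *The function $v$ satisfies*

$$|Zv(1,x)|\lesssim\delta^{1-\kappa},\qquad \mathcal E(v)\lesssim\ell\varepsilon,\qquad |\partial v|\lesssim\delta^{-\kappa}t^{-1/2}. \tag{5.1}$$

*Proof.* **Step 1: The initial slice.** At $t=1$, all derivatives of $v$ are supported in the annulus $1-\delta\le r\le1$, whose area is $O(\delta)$. By (1.3), (1.4) and $\partial_t^2v=\Delta v$, we have there

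$$|\Omega^j\partial^\alpha v|\lesssim\delta^{1-\kappa-|\alpha|},\qquad j+|\alpha|\le3. \tag{5.2}$$

We also have $|L\partial^\alpha v|\lesssim\delta^{1-\kappa-|\alpha|}$ for $|\alpha|\le1$. If $\partial^\alpha\neq\partial_t$, this is (1.5). The remaining case follows from (1.5), (5.2) and

$$L\partial_tv=\Delta v+\partial_r\partial_tv=\sum_i\omega^iL\partial_iv+r^{-1}\partial_rv+r^{-2}\Omega^2v.$$

With $\omega_\perp=(-\omega^2,\omega^1)$,

$$H_i=x^iL+(T-r)\omega^i\partial_r+\frac Tr\omega_\perp^i\Omega,\qquad S=TL-(T-r)\partial_r,$$

and $0\le T-r\le2\delta$ on the annulus. Therefore, at $t=1$,

$$|Z\partial^\alpha v|\lesssim|L\partial^\alpha v|+\delta|\partial\partial^\alpha v|+|\Omega\partial^\alpha v|\lesssim\delta^{1-\kappa-|\alpha|},\qquad|\alpha|\le1.$$

This includes the first claim. Together with (2.2), it also gives $|H^Jv|+|\partial H^Jv|\lesssim\delta^{-\kappa}$ at $t=1$ for $|J|\le1$. For $|J|=2$, the same quantity is $O(\delta^{-2-\kappa})$ by (5.2) alone. Hence $\mathcal I(v)\lesssim\delta^{1/2-\kappa}=\varepsilon$, and (4.5) gives the second claim.

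**Step 2: Decay.** If $r\le t/2$, then $\tau\ge t/2$, and (3.4) gives

$$|\partial v|\lesssim\ell^{3/2}\delta^{1/2}\,\delta^{-\kappa}t^{-1}\lesssim\delta^{-\kappa}t^{-1/2}.$$

Now let $r\ge t/2$. Apply (2.4) with $k=0$ to the free waves $\Omega^jv$ and $\Omega^j\partial v$, $j\le1$. Since $[\Omega,\partial_\alpha]$ is a combination of translations, (5.2) gives

$$\|\Omega^j\partial v(t)\|_{L^2}\lesssim\varepsilon,\qquad \|\nabla\Omega^j\partial v(t)\|_{L^2}\lesssim\delta^{-1}\varepsilon.$$

The Sobolev inequality on $\mathbb S^1$, followed by integration along rays from infinity, yields

$$|\partial v(t,x)|^2\lesssim\sum_{j\le1}\int_{\mathbb S^1}|\Omega^j\partial v(t,r\omega')|^2d\omega'\lesssim\frac1r\sum_{j\le1}\|\Omega^j\partial v(t)\|_{L^2}\|\nabla\Omega^j\partial v(t)\|_{L^2}\lesssim\frac{\delta^{-2\kappa}}t.$$

$\square$

### 5.2. Proof of Theorem 1.1

Let $u_0=v$, and let $u_{n+1}$ be the solution of

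$$\Box u_{n+1}=F_n:=Q(\partial u_n,\partial u_n)$$

with the data (1.3). Each $u_n$ is admissible, and $w_n=u_n-v$ has zero Cauchy data. All constants below are independent of $n$.

**Step 1: The data of $w_n$.** In this step $t=1$. Here $\partial u_n=\partial v$, so Lemmas 2.1 and 5.1 give

$$|F_n|\lesssim|\partial v||Zv|\lesssim\delta^{1-2\kappa}=\varepsilon^2.$$

Among the derivatives of $w_{n+1}$ of order at most three, the only ones that can be nonzero are

$$\partial_t^2w_{n+1}=-F_n,\qquad \partial_\alpha\partial_t^2w_{n+1}=-\partial_\alpha F_n.$$

The first formula and (5.2) show that $|\partial^2u_n|\lesssim\delta^{-1-\kappa}$ for every $n$. Hence $|\partial F_n|\lesssim\delta^{-1-2\kappa}=\delta^{-2}\varepsilon^2$. Third derivatives enter $\mathcal I$ with the weight $\delta^2$, and all supports lie in the unit disc. Therefore

$$\mathcal I(w_{n+1})\lesssim\varepsilon^2. \tag{5.3}$$

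**Step 2: Uniform bounds.** We claim that

$$\mathcal E(w_n)\le\ell^{-1/2}\varepsilon\qquad\text{for all }n. \tag{5.4}$$

This holds for $w_0=0$. If it holds for $w_n$, then $\mathcal E(u_n)\lesssim\ell\varepsilon$ by (5.1). Using (4.5), (5.3) and (3.5), we get

$$\mathcal E(w_{n+1})\lesssim\ell\big(\varepsilon^2+\ell^{1/2}(\ell\varepsilon)^2\big).$$

So $\mathcal E(w_{n+1})\le C_1(\ell^4\varepsilon)\,\ell^{-1/2}\varepsilon$, where $C_1$ depends only on $M$ and the system. Choosing $c=1/C_1$ in (1.6) closes the induction.

By (3.4), (5.4) and (2.1), we have $|\partial w_n|\lesssim\varepsilon\tau^{-1}\le\delta^{-\kappa}t^{-1/2}$ in $\mathcal K$. Adding the bound for $\partial v$ from (5.1), we find

$$|\partial u_n|\le C\delta^{-\kappa}t^{-1/2}\qquad\text{for all }n, \tag{5.5}$$

where $C$ depends only on $M$ and the system.

**Step 3: Convergence.** From now on constants may depend on $\delta$. Let $a_k=\|\partial v(1)\|_{W^{k,2}}$. By (2.4), (2.5) and (5.5), there are constants $R_k$ such that

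$$\|\partial u_{n+1}(t)\|_{W^{k,2}}\le a_k+R_k\int_1^t\|\partial u_n(s)\|_{W^{k,2}}\,ds.$$

Since $\|\partial u_0(t)\|_{W^{k,2}}\le a_k$, induction gives $\|\partial u_n(t)\|_{W^{k,2}}\le a_ke^{R_k(t-1)}$ for all $n$.

Next put $z_n(t)=\|\partial(u_{n+1}-u_n)(t)\|_{L^2}$. By (2.4) and (5.5), there is a constant $R$ with $z_n(t)\le R\int_1^tz_{n-1}(s)\,ds$ for $n\ge1$. Thus

$$z_n(t)\le\frac{R^n(t-1)^n}{n!}\,\sup_{[1,t]}z_0.$$

So $\partial u_n$ converges in $C([1,t_1];L^2)$ for every $t_1$. By interpolation with the preceding bounds, it converges in $C([1,t_1];W^{k,2})$ for every $k$.

Since the $u_n$ share the same data, they converge in $C^1([1,t_1];W^{k,2})$, for all $k$ and $t_1$, to a solution $\phi$ of (1.1) and (1.3). The equation $\partial_t^2\phi=\Delta\phi-Q(\partial\phi,\partial\phi)$ then gives all higher time derivatives, so $\phi\in C^\infty([1,\infty)\times\mathbb R^2)$. Letting $n\to\infty$ in (5.5) proves (1.7). $\square$

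## References

[1] L. Abbrescia, W. W. Y. Wong, *Global versions of Gagliardo–Nirenberg–Sobolev inequality and applications to wave and Klein–Gordon equations*, arXiv:1903.12129.

[2] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001), 597–618.

[3] H. Brezis, T. Gallouët, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

[4] D. Christodoulou, *Global solutions of nonlinear hyperbolic equations for small initial data*, Comm. Pure Appl. Math. 39 (1986), 267–282.

[5] D. Christodoulou, *The Formation of Black Holes in General Relativity*, European Mathematical Society, 2009.

[6] B. Ding, S. Dong, G. Xu, *Global smooth solutions to 2D semilinear wave equations with large data*, arXiv:2312.08018.

[7] B. Ding, Z. Xin, H. Yin, *Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data*, arXiv:2407.20939.

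[8] S. Dong, P. G. LeFloch, Z. Lei, *The top-order energy of quasilinear wave equations in two space dimensions is uniformly bounded*, Fundamental Research 4 (2024), 270–283; arXiv:2103.07867.

[9] S. Dong, Z. Wyatt, J. Zhao, *Global dynamics of a supercritical wave equation in a large data regime*, arXiv:2605.15662.

[10] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[11] S. Katayama, *Global Solutions and the Asymptotic Behavior for Nonlinear Wave Equations with Small Initial Data*, MSJ Memoirs 36, 2017.

[12] S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985), 631–641.

[13] S. Klainerman, *The null condition and global existence to nonlinear wave equations*, Lectures in Appl. Math. 23 (1986), 293–326.

[14] P. G. LeFloch, Y. Ma, *The Hyperboloidal Foliation Method*, arXiv:1411.4910.

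[15] Y. Ma, *Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: weak coupling case*, arXiv:1907.03516.

[16] Y. Ma, H. Huang, *A conformal-type energy inequality on hyperboloids and its application to quasi-linear wave equation in $\mathbb R^{3+1}$*, arXiv:1711.00498.

[17] S. Miao, L. Pei, P. Yu, *On classical global solutions of nonlinear wave equations with large data*, Int. Math. Res. Not. 2019, no. 19, 5859–5913.

[18] W. W. Y. Wong, *Small data global existence and decay for two dimensional wave maps*, arXiv:1712.07684.

[19] Z. Zhang, Y. Zhou, *Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition*, arXiv:2608.29500.
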